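# On the theorems of Maxwell and Tutte for spider webs in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two classical theorems govern planar spider webs. By Maxwell's theorem they are projections of convex surfaces, and by Tutte's theorem a triangulation stretched on a convex frame does not fold. Both fail in space, and we determine when each of them holds in $\mathbb R^d$. A spider web is the trace of a convex surface, in the sense of Erdahl, Rybnikov and Ryshkov, if and only if the volumes of the force polytopes of its nodes add up to the volume of the force polytope of its rays. The periodic version characterizes lattice Voronoi polytopes by a single determinantal equality. For every $d\ge3$ we then classify the triangulated balls, with convex boundary in general position, that satisfy Tutte's theorem. For tetrahedral meshes with no interior triangle spanned by boundary vertices, it holds if and only if the graph has no $K_6$ minor. This answers a question of Alexa and supplies the converse.

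## 1 Introduction

A *spider web* is a framework whose edges carry tensions $s_e>0$ such that
$$\sum_{e\ni v}s_e\,\mathbf n(v,e)=0 \tag{1}$$
at each free node $v$. Here $\mathbf n(v,e)$ is the unit vector pointing from $v$ along $e$. In the plane, a web without crossings is the projection of the edges of a convex polyhedral surface, and its tensions are the jumps of the gradient (Maxwell [11]). If the boundary of a triangulated disk is pinned to a convex polygon, every equilibrium with positive weights is an embedding (Tutte [16], Floater [5]).

Erdahl, Rybnikov and Ryshkov [4] extended one direction of Maxwell's theorem to $\mathbb R^d$. A polyhedral surface over $\mathbb R^d$ induces a self-stress, its *trace*, on the projection of its edges, and a convex surface induces a spider web. They observed that not every self-stress is a trace, which answered a question of Connelly and Whiteley. They asked for a geometric description of those that are.

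We give such a description for convex surfaces. Following Rankine [12], represent the forces at a node $v$ by a convex polytope $K_v$ with facet normals $\mathbf n(v,e)$ and facet volumes $s_e$. Represent the forces in the unbounded edges by a polytope $K_\infty$ in the same way. Then
$$\sum_v \operatorname{vol}K_v\le \operatorname{vol}K_\infty ,$$
and equality holds exactly for traces of convex surfaces (Theorem 4.1). No cell structure is assumed: one numerical equality forces the cells to exist. Theorem 4.2 is the periodic counterpart.

The numbers $\operatorname{vol}K_v$ are Serre's *determinantal masses* [15]. Our inequalities are sharp polyhedral forms of his compensated integrability inequalities [14, 15], and the proof by mass transport follows his. What we add is the equality case for webs and its identification with the construction of [4]. We do not describe traces of non-convex surfaces, and the characterization of Voronoi polytopes in Corollary 4.3 does not settle Voronoi's conjecture on parallelohedra.

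The failure of Tutte's theorem in space was noted in [3], and Floater and Pham-Trong [6] gave a counterexample with graph $K_6$. Alexa [1] proved a positive result for tetrahedral meshes in which every interior triangle has an interior vertex. He showed that Tutte's theorem holds if the graph is 4-connected and has neither $K_6$ nor $K_{3,3,1}$ as a minor, and he asked whether $K_{3,3,1}$ has to be excluded.

We find a necessary and sufficient condition in every dimension $d\ge3$ (Theorem 7.4 and Corollary 7.5). In Alexa's setting it says that the graph has no $K_6$ minor, or equivalently that it has the least possible number of edges, $4n-10$ (Theorem 7.6). The proof lets weights tend to zero or infinity, so that the web collapses along disjoint paths to the boundary. This device comes from Linial, Lovász and Wigderson [8]. Menger's theorem then supplies enough paths to fold any triangulation outside an explicit family.

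Sections 2–4 treat Maxwell's theorem. Sections 5–7 treat Tutte's theorem and can be read independently.

### 1.1 Notation

We write $h_C$ for the support function of a compact convex set $C$, and $\partial\varphi(x)$ for the subdifferential of a convex function. Thus $h_{\partial\varphi(x)}(\mathbf n)$ is the one-sided derivative of $\varphi$ at $x$ in the direction $\mathbf n$. For a symmetric matrix $Q$ put $Q[x]=\langle x,Qx\rangle$.

Triangulated balls are piecewise-linear, so their links are spheres or balls. Simplexes are identified with their vertex sets, $*$ denotes the join, and chains have coefficients in $\mathbb Z_2$. The subcomplex of $T$ induced by a vertex set $X$ is $T[X]$. A *missing face* is a non-face all of whose proper subsets are faces. The set of vertices outside $Y$ that have a neighbour in $Y$ is $N(Y)$.

## 2 Spider webs and traces

In Sections 2–4 we assume $d\ge2$.

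**Definition 2.1** *A web in $\mathbb R^d$ is a locally finite system of segments and rays, meeting only at common endpoints, with tensions $s_e>0$ that satisfy (1) at every endpoint. The endpoints are called nodes. A node is full if its edges span $\mathbb R^d$.*

A framework with crossings is brought to this form by inserting nodes and adding the tensions of overlapping edges. We do not distinguish webs that differ by nodes of degree two. We consider finite webs, and webs without rays that are invariant under a lattice $\Lambda$. The length of a segment $e$ is $\ell_e$.

Let $\varphi$ be a convex polyhedral function on $\mathbb R^d$. Its domains of linearity form a cell-decomposition, which we assume to have a vertex. The vertices are the points $v$ at which $\partial\varphi(v)$ has dimension $d$. The edges at $v$ point along the outer normals to the facets of $\partial\varphi(v)$, and along each edge $\partial\varphi$ equals the corresponding facet.

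**Definition 2.2** *The trace of $\varphi$ is the 1-skeleton of this decomposition, each edge carrying the $(d-1)$-volume of the corresponding facet.*

The polytope $\partial\varphi(v)$ is the reciprocal of the star of $v$, so this is the mapping $\mathfrak p_2$ of [4] applied to the tension defined by $\varphi$.

## 3 Minkowski's theorems and force polytopes

We use two theorems of Minkowski; see [13].

**Theorem 3.1** *(a) Suppose that distinct unit vectors $\mathbf n_i$ span $\mathbb R^d$, that $s_i>0$, and that $\sum s_i\mathbf n_i=0$. Then there is a convex polytope $K$, unique up to translation, with outer facet normals $\mathbf n_i$ and facet volumes $s_i$.*

*(b) For every $d$-dimensional convex body $C$,*
$$\sum_i s_i\,h_C(\mathbf n_i)\ \ge\ d\,(\operatorname{vol}K)^{(d-1)/d}(\operatorname{vol}C)^{1/d},$$
*with equality if and only if $C$ is homothetic to $K$.*

By (a), each full node $v$ has a *force polytope* $K_v$. Put $m_v=\operatorname{vol}K_v$, and put $m_v=0$ if $v$ is not full.

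Summing (1) over the nodes of a finite web shows that the forces in its rays are balanced. If the rays span $\mathbb R^d$, they therefore define a polytope $K_\infty$, the tensions of rays with the same direction being added.

The first part of the next lemma is the theorem of Aurenhammer, Hoffmann and Aronov [2]. We recall the proof because we also need the periodic version.

**Lemma 3.2** *(a) Let finitely many points $v$ carry masses $m_v>0$, and let $K$ be a polytope of volume $\sum m_v$. There is a convex polyhedral function $\varphi$ whose vertices are these points, whose subgradients lie in $K$, and which has $\operatorname{vol}\partial\varphi(v)=m_v$.*

*(b) Let the points and masses be $\Lambda$-periodic, with finitely many orbits. Let $Q$ be positive definite, with $\det\Lambda\cdot\det Q$ equal to the mass per period. There is a convex polyhedral function $\varphi$ with these vertices such that $\varphi-\frac12Q[\cdot]$ is periodic and $\operatorname{vol}\partial\varphi(v)=m_v$.*

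*Proof.* (a) Put $f_c(y)=\max_v(\langle v,y\rangle-c_v)$, and minimize $\int_Kf_c+\sum m_vc_v$ over $c$. This function does not change when a constant is added to all the $c_v$. Under the normalization $\min c_v=0$ it tends to infinity with $c$, so it has a minimum.

Its partial derivative in $c_v$ is $m_v$ minus the volume of the part of $K$ where $v$ attains the maximum. At a minimum these parts therefore have volumes $m_v$. Take $\varphi(x)=\max_{y\in K}(\langle x,y\rangle-f_c(y))$.

(b) In the same way, maximize
$$\det Q\int_{\mathbb R^d/\Lambda}\min_v\big(\tfrac12Q[x-v]+\psi_v\big)\,dx-\sum_{v\bmod\Lambda}m_v\psi_v$$
over periodic $\psi$. At a maximum, the cell $L_v$ on which $v$ attains the minimum has volume $m_v/\det Q$. Let $\varphi$ be the largest convex function with $\varphi(v)\le\frac12Q[v]+\psi_v$ for all $v$. Then $\partial\varphi(v)=QL_v$. □

## 4 The converse of Maxwell's correspondence

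**Theorem 4.1** *Let $W$ be a finite web whose rays span $\mathbb R^d$. Then*
$$\sum_v m_v\le\operatorname{vol}K_\infty .$$
*Equality holds if and only if $W$ is the trace of a convex polyhedral function.*

*Proof.* Suppose $W$ is the trace of $\varphi$. The polytopes $\partial\varphi(v)$ are translates of the $K_v$, and they tile the polytope $K$ of all subgradients of $\varphi$. Their facets on the boundary of $K$ correspond to the rays. Hence $K$ is a translate of $K_\infty$, and equality holds.

Now let $W$ be arbitrary. We may assume that $M=\sum m_v>0$. Define $\lambda>0$ by $M=\lambda^d\operatorname{vol}K_\infty$. Apply Lemma 3.2(a) to the full nodes and to $K=\lambda K_\infty$, and put $C_v=\partial\varphi(v)$ for every node $v$. Then
$$\sum_{e\ni v}s_e\,h_{C_v}(\mathbf n(v,e))\ \ge\ d\,m_v . \tag{2}$$
At a full node this is Theorem 3.1(b), and equality means that $C_v$ is a translate of $K_v$. At any other node it follows from (1), since $h_{C_v}(\mathbf n)\ge\langle y,\mathbf n\rangle$ for all $y\in C_v$. There equality means that all edges at $v$ are perpendicular to $C_v$.

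If a segment runs from $v$ to $w$ in the direction $\mathbf n$, convexity of $\varphi$ gives $h_{C_v}(\mathbf n)+h_{C_w}(-\mathbf n)\le0$. If a ray leaves $v$ in the direction $\mathbf n$, then $h_{C_v}(\mathbf n)\le\lambda h_{K_\infty}(\mathbf n)$. Summing (2) over all nodes, we get
$$dM\le\lambda\sum_{\text{rays }e}s_e\,h_{K_\infty}(\mathbf n_e)=d\lambda\operatorname{vol}K_\infty .$$
Thus $\lambda^d\le\lambda$, so $\lambda\le1$.

Suppose $\lambda=1$. Then (2) is an equality at every node. Let $W'$ be the trace of $\varphi$. Its vertices are the full nodes of $W$, and at each of them the two webs have the same edge directions and tensions.

Follow an edge $e'$ of $W'$ from one of its ends. If we meet a node $w$ of $W$ inside $e'$, then $w$ is not full, and $C_w$ is a $(d-1)$-dimensional polytope perpendicular to $e'$. All edges at $w$ are perpendicular to $C_w$, so $w$ has degree two and the tension continues unchanged. Hence $W'$ is a union of components of $W$.

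Let $W''$ be the rest of $W$. By the first paragraph, the rays of $W'$ already have force polytope $K_\infty$, so $W''$ has no rays. Multiplying (1) by $v$ and summing over the nodes of $W''$ gives $\sum_{e\in W''}s_e\ell_e=0$. So $W''$ is empty. □

For $d=2$, Maxwell's theorem says that equality always holds. For $d=3$, take two nodes of degree four joined by one segment. The two force tetrahedra have parallel facets of equal area, but in general these facets are not translates of each other, and then the inequality is strict.

For a periodic web, define the matrix
$$A=\sum_{e\bmod\Lambda}s_e\ell_e\,\mathbf n_e\mathbf n_e^{\mathsf T},$$
where $\mathbf n_e$ is a unit vector along $e$.

**Theorem 4.2** *Let $W$ be a $\Lambda$-periodic web whose edges span $\mathbb R^d$, and let $M=\sum_{v\bmod\Lambda}m_v$. Then*
$$\det\Lambda\cdot M^{d-1}\le\det A .$$
*Equality holds if and only if $W$ is the trace of a convex polyhedral function $\varphi$ such that $\varphi-\frac12Q[\cdot]$ is $\Lambda$-periodic for some positive definite $Q$.*

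*Proof.* We may assume $M>0$. Choose $\lambda>0$ so that $Q=\lambda A^{-1}$ satisfies $\det\Lambda\cdot\det Q=M$. Take $\varphi$ from Lemma 3.2(b), applied to the full nodes.

The sets $C_v=\partial\varphi(v)-Qv$ depend only on $v\bmod\Lambda$, and they satisfy (2). For a segment $e$ from $v$ to $w$ in the direction $\mathbf n$, convexity gives
$$h_{C_v}(\mathbf n)+h_{C_w}(-\mathbf n)\le\ell_e\,Q[\mathbf n]. \tag{3}$$
Summing over a period, we get $dM\le\operatorname{tr}(QA)=d\lambda$. Since $\lambda^d=M\det A/\det\Lambda$, the inequality follows.

In the case of equality, (2) and (3) are all equalities. As before, the trace of $\varphi$ is a union of components of $W$. The rest $W''$ has no full node. Summing (2) and (3) over it gives $\sum s_e\ell_eQ[\mathbf n_e]=0$, so $W''$ is empty.

Conversely, let $W$ be the trace of a function $\varphi$ as in the statement. Then (2) and (3) are equalities for $\varphi$ and its matrix $Q$, so $\operatorname{tr}(QA)=dM$. The polytopes $\partial\varphi(v)$ form a $Q\Lambda$-periodic tiling, so $M=\det\Lambda\cdot\det Q$. The inequality of arithmetic and geometric means gives $\det(QA)\le M^d$, that is, $\det A\le\det\Lambda\cdot M^{d-1}$. □

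For positive definite $Q$, put
$$D_Q=\{y:\ \langle y,t\rangle\le\tfrac12Q[t]\ \text{ for all }t\in\Lambda\}.$$
This is the Voronoi polytope of the lattice $Q\Lambda$ in the metric $Q^{-1}$.

**Corollary 4.3** *Let $K$ be a centrally symmetric $d$-polytope such that each facet $F$ has an outer normal $t_F$ that is a primitive vector of $\Lambda$. Then*
$$\det\Lambda\cdot(\operatorname{vol}K)^{d-1}\le\det\Big(\frac12\sum_F\frac{\operatorname{vol}_{d-1}F}{|t_F|}\,t_Ft_F^{\mathsf T}\Big),$$
*with equality if and only if $K$ is a translate of some $D_Q$.*

*Proof.* For each pair $\pm F$, draw the lines in the direction $t_F$ through all points of $\Lambda$, and give them tension $\operatorname{vol}_{d-1}F$. The matrix of this web is the one displayed, and the force polytope at a lattice point is $K$. So $\operatorname{vol}K\le M$, and Theorem 4.2 gives the inequality.

If equality holds, the full nodes are exactly the lattice points, and the web is the trace of some $\varphi$ with $\varphi-\frac12Q[\cdot]$ constant on $\Lambda$. Then $K$ is a translate of $\partial\varphi(0)=D_Q$.

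Conversely, the web built from $D_Q$ is the trace of the largest convex function that equals $\frac12Q[\cdot]$ on $\Lambda$. Its full nodes are the lattice points, so equality holds. □

## 5 Pinned webs and their limits

From now on $d\ge3$. Let $T$ be a triangulated $d$-ball whose boundary is identified with the boundary complex of a simplicial convex polytope $P\subset\mathbb R^d$. Orient $T$ in agreement with $\partial P$. Let $G$ be the graph of $T$, let $B$ be the set of boundary vertices, and let $I\neq\emptyset$ be the set of interior vertices. We say that $P$ is *in general position* if no $d+1$ of its vertices lie on a hyperplane.

Consider maps $p:T\to\mathbb R^d$ that are linear on simplexes and fix the boundary. Such a map is a *convex combination map* if
$$\sum_{w\in N(v)}\omega_{vw}\,(p(w)-p(v))=0\qquad(v\in I) \tag{4}$$
for some weights $\omega_{vw}>0$. It is a *pinned web* if moreover $\omega_{vw}=\omega_{wv}$ for interior $v,w$.

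By the maximum principle, (4) has a unique solution. This remains true for nonnegative weights, provided each interior vertex is joined to $B$ by a path of positive weights. The solution is a rational function of the weights and is continuous on this domain.

**Definition 5.1** *$T$ has the Tutte property if every pinned web is an embedding.*

A standard degree argument shows that $p$ is an embedding if and only if the image of every $d$-simplex has positive oriented volume; see [9].

Let $\mathcal L$ be the closure of the set of pinned webs. If $T$ has the Tutte property and $p\in\mathcal L$, then the images of the $d$-simplexes have nonnegative volumes and disjoint interiors. We use two kinds of maps in $\mathcal L$.

*Forest maps.* Take a spanning forest of $G$ with exactly one boundary vertex in each tree. Give its edges weight $1$ and let the other weights tend to $0$. The limit sends each tree to its boundary vertex. Any family of disjoint paths, each meeting $B$ only in its last vertex, extends to such a forest.

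*Contractions.* Let $uw$ be an edge with $u\in I$, and let $\omega_{uw}\to\infty$ with the other weights fixed. All vertices stay in $P$, so the equation at $u$ forces $p(u)-p(w)\to0$. Any limit satisfies the equations at the other vertices, and also the sum of the equations at $u$ and $w$ if $w\in I$. It is therefore the equilibrium of the contracted graph $G/uw$.

**Lemma 5.2** *Let $\emptyset\ne Y\subseteq I$, and let $X\supseteq N(Y)$ be disjoint from $Y$. Then $T[X]$ contains a $(d-1)$-cycle that does not bound in $T[X]$. In particular $|X|\ge d+1$, and if $|X|=d+1$, then $X$ is a missing face.*

*Proof.* Let $\Omega$ be the sum of the $d$-simplexes that meet $Y$. A $(d-1)$-face that meets $Y$ lies in exactly two of them, so $\partial\Omega$ lies in $T[X]$. A ball has no nonzero $d$-cycles, so $\Omega$ is the only chain with this boundary, and $\Omega$ does not lie in $T[X]$. □

*Stacking* a $d$-simplex $\tau$ means replacing it by the cone over $\partial\tau$ from a new vertex.

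**Lemma 5.3** *Let $T'$ be obtained from $T$ by stacking.*

*(a) If all convex combination maps of $T$ are embeddings, the same is true of $T'$.*

*(b) If $T'$ has the Tutte property, so does $T$.*

*Proof.* Let $y$ be the new vertex, placed in $\tau$.

(a) The point $p(y)$ is a positive convex combination of the points of $p(\tau)$. Eliminating it from (4) gives a convex combination map of $T$. That map is an embedding, and $p(y)$ lies inside $p(\tau)$.

(b) Given symmetric weights on $T$, put a small weight $\varepsilon$ on each edge at $y$, and subtract $\varepsilon/(d+1)$ from each edge of $\tau$. The new equilibrium agrees with the old one on the vertices of $T$, and sends $y$ to the barycenter of $p(\tau)$. □

Until Corollary 7.5 we impose the following condition, which for $d=3$ is the one used in [1].

> **(H)** Every interior $(d-1)$-face of $T$ has an interior vertex.

Under (H), every $d$-simplex has an interior vertex, and adjacent $d$-simplexes share one. Hence $G[I]$ is connected, and every boundary vertex has an interior neighbour.

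## 6 Trees of cones

**Definition 6.1** *$T$ is a tree of cones if it satisfies (H) and every edge with both ends in $I$ has link $\partial\rho$, where $\rho$ is a missing face of $\partial P$ with $d$ vertices. A stacked tree of cones is obtained from a tree of cones by a possibly empty sequence of stackings.*

The simplest tree of cones is the cone over $\partial P$. For another, suppose that a simplex $\rho$ cuts $P$ into two polytopes. Cone these from interior points $u$ and $w$, and replace $u*\rho$ and $w*\rho$ by $uw*\partial\rho$.

**Proposition 6.2** *Every convex combination map of a stacked tree of cones is an embedding. General position is not required.*

*Proof.* By Lemma 5.3(a), we may assume that $T$ is a tree of cones. Each $d$-simplex is then either $u*F$, with $F$ a facet of $P$, or $uw*\sigma$, with $\sigma$ a facet of some $\rho$.

Each $p(u)$ with $u\in I$ is a positive convex combination of all the vertices of $P$. So it lies inside $P$, and the simplexes $u*F$ have positive volume.

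Fix an edge $uw$ with link $\partial\rho$. The hyperplane $H$ spanned by $\rho$ meets $P$ exactly in the simplex $\rho$. It divides $B\setminus\rho$ into two nonempty sets $B^-$ and $B^+$, and it divides $\partial P$ into two disks $\Sigma^-$ and $\Sigma^+$.

The cycle $\Sigma^-+u*\partial\rho$ bounds a chain $\Omega$. The star of a vertex outside $\rho\cup\{u\}$ lies either wholly in $\Omega$ or wholly outside it. Exchanging the signs replaces $\Omega$ by its complement, so we may assume that the star of $w$ lies outside. Then the simplexes of $\Omega$ at $u$ are exactly those that do not contain $w$.

It follows that the vertices outside $\rho$ split into two classes
$$V^-\supseteq B^-\cup\{u\},\qquad V^+\supseteq B^+\cup\{w\},$$
and that $uw$ is the only edge between them. Solving (4) separately on the connected sets $I\cap V^-$ and $I\cap V^+$, we obtain
$$p(u)=(1-s)a^-+s\,p(w),\qquad p(w)=(1-t)a^++t\,p(u),\qquad 0<s,t<1 .$$
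Here $a^\pm$ is a positive convex combination of $B^\pm\cup\rho$. So $a^-$ and $a^+$ lie in $P$, strictly on opposite sides of $H$.

Let $\sigma$ be a facet of $\rho$. Its link in $T$ is a path. The ends of the path are boundary vertices outside $\rho$, and by (H) its other vertices are interior. The path contains the edge $uw$, so it has the form $b^-,\dots,u,w,\dots,b^+$ with $b^\pm\in B^\pm$.

Project along the affine span of $\sigma$ onto a plane, oriented so that $\det(b^-,b^+)>0$. The polytope projects into the angle spanned by $b^-$ and $b^+$, and $H$ projects to a line that separates $b^-,a^-$ from $b^+,a^+$. Hence $\det(a^-,a^+)>0$, and
$$\det(p(u),p(w))=\frac{(1-s)(1-t)}{1-st}\,\det(a^-,a^+)>0 .$$
The first edge of the path also has positive determinant, and it corresponds to a simplex of the first kind, which has positive volume. Therefore $uw*\sigma$ has positive volume. □

## 7 Tutte's theorem in higher dimensions

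Call $T$ *reduced* if no missing face with $d+1$ vertices contains an interior vertex. In the next three lemmas, $P$ is in general position, and $T$ is reduced, satisfies (H), and has the Tutte property.

**Lemma 7.1** *A missing face with at least three vertices contains no interior vertex.*

*Proof.* Suppose that $\mu$ is such a face, that $u\in\mu\cap I$, and that $w\in\mu\setminus u$. Then $uw$ is an edge.

Let $\tau$ be a $d$-simplex that does not contain both $u$ and $w$. We claim that $G/uw$ has $d+1$ disjoint paths from $\tau$ to $B$. If not, Menger's theorem gives a set $S$ of at most $d$ vertices that separates a nonempty set $Y$ of interior vertices from $B$. The preimage of $S$ in $G$ either has at most $d$ vertices, or has $d+1$ vertices and contains $u$. The first case contradicts Lemma 5.2. In the second, Lemma 5.2 shows that $T$ is not reduced.

Extend the paths to a forest. By general position, the volume of $\tau$ under the forest map is nonzero. So this volume is a nonzero rational function of the weights of $G/uw$. Choosing generic positive weights, we obtain $p\in\mathcal L$ with $p(u)=p(w)$ for which all such $\tau$ are nondegenerate.

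The faces $\alpha=\mu\setminus w$ and $\beta=\mu\setminus u$ have the same image under $p$. No simplex containing $\alpha$ contains $w$, and no simplex containing $\beta$ contains $u$. So the $d$-simplexes in both stars are nondegenerate, and none belongs to both.

The face $\alpha$ is interior. In an embedding, the tangent cones of its $d$-simplexes at its barycenter cover $\mathbb R^d$. These simplexes stay nondegenerate in the limit, so their images under $p$ cover a neighbourhood of the barycenter of $p(\alpha)$. The image of a $d$-simplex containing $\beta$ must then overlap one of them in an open set. This is impossible for $p\in\mathcal L$. □

**Lemma 7.2** *Let $u,w$ be adjacent interior vertices. Any $d+1$ other vertices are joined to $B$ by disjoint paths that avoid $u$ and $w$.*

*Proof.* Suppose not. By Menger's theorem and Lemma 5.2, there is a set $X\supseteq\{u,w\}$ with $|X|\le d+2$ and a $(d-1)$-cycle $z$ that does not bound in $T[X]$. Since $T$ is reduced, $|X|=d+2$.

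The cycle $z$ bounds in the full simplex on $X$. So there is a partition $X=\alpha\sqcup\beta$ into nonempty sets with
$$z=\sum_{a\in\alpha}\partial(X\setminus a)=\sum_{b\in\beta}\partial(X\setminus b)=\sum_{a\in\alpha,\ b\in\beta}X\setminus\{a,b\}.$$
Say $u\in\alpha$. If $\alpha=\{u\}$, then $X\setminus u$ is a missing face containing $w$, which is excluded. So $|\alpha|\ge2$.

Since $z$ does not bound in $T[X]$, some $X\setminus b$ with $b\in\beta$ is not a face. It contains a missing face $\mu$. Every $X\setminus\{a,b\}$ with $a\in\alpha$ is a face, so $\mu\supseteq\alpha$. By Lemma 7.1, $\alpha=\mu$ is a pair of non-adjacent vertices.

Hence $w\in\beta$, and the same argument gives $|\beta|=2$. Then $d=2$, a contradiction. □

**Lemma 7.3** *$T$ is a tree of cones.*

*Proof.* Let $uw$ be an edge with both ends in $I$. Its link is a $(d-2)$-sphere.

Suppose the link has more than $d$ vertices. Choose a facet $\sigma$ of the link and two further vertices $c,c'$ of the link. By Lemma 7.2, the set $\sigma\cup\{c,c'\}$ is joined to $B$ by $d+1$ disjoint paths that avoid $u$ and $w$. Add the edges $uc$ and $wc'$ and extend to a forest. Then do the same with $uc'$ and $wc$. The two forest maps give $uw*\sigma$ nonzero volumes of opposite signs, a contradiction.

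So the link is $\partial\rho$ with $|\rho|=d$. The non-face $\rho\cup\{u,w\}$ contains a missing face, and this missing face contains $\rho$. By Lemma 7.1 it equals $\rho$, and $\rho\subseteq B$.

It remains to show that each facet $\sigma$ of $\rho$ lies on the boundary. If not, then by (H) the link of $\sigma$ is a cycle of interior vertices. There is a forest map that sends all of $I$ to one vertex $b\in B\setminus\sigma$. In a nearby pinned web this cycle lies close to $b$, so it cannot surround $\sigma$. That web is not an embedding, a contradiction. □

**Theorem 7.4** *Let $d\ge3$, let $P$ be in general position, and let $T$ satisfy (H). The following are equivalent.*

1. *Every pinned web is an embedding.*
2. *Every convex combination map is an embedding.*
3. *$T$ is a stacked tree of cones.*

*Proof.* The implication 3 ⇒ 2 is Proposition 6.2, and 2 ⇒ 1 is trivial. We prove 1 ⇒ 3 by induction on $|I|$. If $T$ is reduced, Lemma 7.3 applies.

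Otherwise, let $X$ be a missing face with $d+1$ vertices, one of them interior. In any embedding, $\partial X$ bounds a geometric simplex, which is triangulated by a subcomplex $T_X$. This complex satisfies (H) and has fewer interior vertices than $T$. It also has the Tutte property: any weights on $T_X$ extend to $T$, and equilibrium is preserved by affine maps.

By induction, $T_X$ is a stacked tree of cones. The boundary of a $d$-simplex has no missing face with $d$ vertices, so $T_X$ arises from a single cone by stacking. It therefore has an interior vertex of degree $d+1$.

Removing this vertex shows that $T$ is obtained by stacking from a smaller ball. The smaller ball satisfies (H) and still has an interior vertex. By Lemma 5.3(b) it has the Tutte property, so the induction hypothesis applies. □

In particular, a triangulation whose boundary is that of a $d$-simplex has the Tutte property only if it is obtained from the simplex by stackings.

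Condition (H) can be removed. For a component $C$ of $G[I]$, let $T_C$ be the union of the closed $d$-simplexes that meet $C$.

**Corollary 7.5** *Let $d\ge3$ and let $P$ be in general position. An arbitrary $T$ has the Tutte property if and only if it has an embedding, linear on simplexes and fixing the boundary, in which each $T_C$ is a stacked tree of cones that triangulates $\operatorname{conv}N(C)$.*

*Proof.* The equations (4) for different components are independent, so sufficiency follows from Proposition 6.2.

Suppose that $T$ has the Tutte property, and vary only the weights of the edges that meet $C$. The other simplexes do not move, so the region $R$ covered by $T_C$ stays fixed. By the maximum principle, $R\subseteq\operatorname{conv}N(C)$. Collapsing $C$ to a vertex $b\in N(C)$ shows that $R$ is star-shaped about $b$. This holds for every $b\in N(C)$, so $R=\operatorname{conv}N(C)$.

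Next, $T_C$ satisfies (H). An interior $(d-1)$-face of $T_C$ with all its vertices in $N(C)$ would have both opposite vertices in $C$. Nearly collapsing $C$ to a vertex of $N(C)$ outside this face would put them on the same side of it.

Now apply Theorem 7.4 to $T_C$. □

For $d=3$ the classification can be read from the graph. We use the following facts about generic rigidity in $\mathbb R^4$; see Kalai [7], whose method we follow.

- The graph of a cone over a triangulated 2-sphere is rigid.
- The union of two rigid graphs with at least four common vertices is rigid.
- A rigid graph on $n\ge4$ vertices has at least $4n-10$ edges, with equality exactly when it is stress-free.
- A stress-free graph on $n\ge4$ vertices has at most $4n-10$ edges.

We also use Mader's theorem [10]: a graph on $n\ge5$ vertices with no $K_6$ minor has at most $4n-10$ edges.

**Theorem 7.6** *Let $d=3$, and let $T$ satisfy (H) and have $n$ vertices. Then $G$ has at least $4n-10$ edges, and the following are equivalent.*

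1. *$T$ is a stacked tree of cones.*
2. *$G$ has no $K_6$ minor.*
3. *$G$ has exactly $4n-10$ edges.*

*These conditions imply that every convex combination map is an embedding. If $P$ is in general position, they are also necessary for this.*

*Proof.* For a connected set $C\subseteq I$, let $St(C)$ be the graph of the union of the stars of its vertices. It is rigid by the first two facts. Since $G=St(I)$, the lower bound follows. Mader's theorem now gives 2 ⇒ 3.

1 ⇒ 2. In a tree of cones, cut $G$ along the cliques $\rho\cup\{u\}$ and $\rho\cup\{w\}$ from the proof of Proposition 6.2. Each piece is either $K_5$ or a planar graph with one extra vertex, so it has no $K_6$ minor. A stacking glues on another $K_5$ along a clique. Gluing along cliques creates no $K_6$ minor.

3 ⇒ 1. The graph $G$ is stress-free, and we argue by induction on $|I|$. Suppose $T$ is not reduced. A missing tetrahedron with an interior vertex bounds a ball $T_X$, by Alexander's theorem. Subgraphs of $G$ are stress-free, so we find and remove a vertex of degree four exactly as in Theorem 7.4.

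Now let $T$ be reduced. Since $G$ is stress-free, each rigid subgraph $St(C)$ is induced. In particular, every 3-cycle of $G$ through an interior vertex is a face.

Let $uw$ be an edge with both ends in $I$. The set $X$ of common neighbours of $u$ and $w$ is then the vertex set of the link of $uw$. The graphs $St(u)$, $St(w)$ and their union are rigid and stress-free, so the intersection of $St(u)$ and $St(w)$ has $4(|X|+2)-10$ edges. Hence $G[X]$ has $2|X|-3$ edges.

If $|X|\ge4$, the link has a chord $xy$, and $uwxy$ is a missing tetrahedron. This is excluded, so $|X|=3$.

Suppose $X$ were a face. Since $T$ is reduced, both $X\cup\{u\}$ and $X\cup\{w\}$ would be faces, and $T$ would contain the boundary of a 4-simplex. So $X$ is not a face, and therefore $X\subseteq B$.

Next, $G[I]$ has no cycle $u_1,\dots,u_m$. For such a cycle, the edge $u_1u_m$ would lie in $St(\{u_2,\dots,u_{m-1}\})$, so its link would contain an interior vertex.

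Finally, by (H), the link of an interior edge with both ends in $B$ would be a cycle in $G[I]$. So the edges of $X$ lie on the boundary, and $T$ is a tree of cones.

The last two assertions follow from Proposition 6.2 and Theorem 7.4. □

A dimension count connects Theorem 7.6 with Maxwell's correspondence. Let $T$ be a linear triangulation of a 3-polytope that satisfies (H), with $f_1$ edges. The stresses on its interior edges that are balanced at the interior vertices form a space of dimension at least
$$f_1-(3|B|-6)-3|I|=f_1-3n+6\ \ge\ n-4 .$$
The liftings of $T$, taken modulo affine functions, form a space of dimension $n-4$, and the trace is a polynomial mapping on this space [4]. So if $T$ is not a stacked tree of cones, almost none of its stresses is a trace. Every stress can be a trace only on a mesh for which Tutte's theorem holds.
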